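\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Cstarn{(\mathbb C^*)^n}
\def\p{\partial}
\def\bp{\bar\partial}
\def\t{\mathfrak t}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A short proof of uniqueness for toric shrinking gradient K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Cifarelli's theorem that any two complete $T^n$-invariant shrinking gradient K\"ahler-Ricci solitons on a complex toric manifold differ by a biholomorphism. We match the points of the dense orbit at which the two moment maps take the same value, and an integration by parts shows that this matching is a translation. The proof uses no classification of toric manifolds, no boundary conditions, no energy functional, and no form of the Pr\'ekopa-Leindler inequality.
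\end{abstract}

\section{Introduction}

A \emph{shrinking gradient K\"ahler-Ricci soliton} on a connected complex manifold $(M,J)$ of dimension $n$ is a pair $(g,X)$, where $g$ is a K\"ahler metric with K\"ahler form $\omega$ and $X=\nabla_g f$ is a real holomorphic vector field, such that
\begin{equation}\label{soliton}
\Ric_\omega+i\p\bp f=\omega .
\end{equation}
In Riemannian terms, $\Ric_g+\nabla_g^2f=g$. We call $f$ the \emph{soliton potential}, and we call $(g,X)$ a \emph{shrinker} if $g$ is complete.

Shrinkers model finite-time singularities of the K\"ahler-Ricci flow and generalize K\"ahler-Einstein metrics of positive scalar curvature, so one expects the complex structure to determine them. Tian-Zhu \cite{TZ1,TZ2} proved this for compact manifolds. For non-compact toric manifolds, Cifarelli \cite{Cif} proved uniqueness among invariant metrics, with no hypothesis on their behavior at infinity. The purpose of this paper is to give a short proof of his main theorem, in the following form.

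\begin{mtheorem}\label{thmA}
Let $\Cstarn$ act holomorphically on $(M,J)$, and suppose that the real torus $T^n\subset\Cstarn$ acts effectively. If $(g_0,X_0)$ and $(g_1,X_1)$ are shrinkers on $(M,J)$ with $T^n$-invariant metrics, then there is a biholomorphism $\alpha$ of $M$ with $\alpha^*g_1=g_0$ and $\alpha^*X_1=X_0$.
\end{mtheorem}

In \cite[Theorem A]{Cif} the manifold is also assumed to be non-compact with finitely many fixed points; we will not need either assumption. Beyond textbook facts, the proof quotes one result, due to Cao-Zhou \cite{CZ}: the potential $f$ of a shrinker is proper and $e^{-f}$ is integrable.

The second theorem of \cite{Cif} follows from the first by the Matsushima-type theorem of Conlon-Deruelle-Sun \cite{CDS}. We include this deduction, which is Cifarelli's, for completeness.

\begin{mtheorem}\label{thmB}
Let the real torus $T^n$, with Lie algebra $\t$, act effectively and holomorphically on a non-compact $(M,J)$. Then any two shrinkers $(g,X)$ on $(M,J)$ which have bounded Ricci curvature and satisfy $JX\in\t$ differ by a biholomorphism.
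\end{mtheorem}

On the dense orbit, an invariant shrinker is described by a convex function $\phi$ on $\R^n$ whose gradient pushes $e^{-\phi}d\xi$ forward to $e^{-\ell}dx$ on the moment image $P=\nabla\phi(\R^n)$. Here $\ell$ is an affine function which encodes $X$. Once $P$ is known, $\ell$ is determined by the convexity argument of \cite{TZ2}. The work lies in showing that two shrinkers have the same $P$, and that $P$ and $\ell$ determine $\phi$ up to translation. We treat both steps differently from \cite{Cif}.

For the first step, \cite{Cif} computes $P$. This requires non-compact versions of the convexity theorem and of the Delzant classification, the identification of $M$ with a toric variety, and the Abreu-Guillemin boundary conditions. We compare the two images without computing either. The difference $\phi_1-\phi_0$ extends smoothly to $M$ and the soliton potentials are proper, so $\phi_1-\phi_0$ is bounded wherever one of the gradients is bounded. This alone forces $P_0=P_1$ (Lemma \ref{image}).

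For the second step, \cite{Cif} extends the method of Berman-Berndtsson \cite{BB} to unbounded polyhedra. It uses a Ding functional, the equality case of the Pr\'ekopa-Leindler inequality, and an approximation by compactly supported variations. One could instead quote the uniqueness theorem for moment measures of Cordero-Erausquin and Klartag \cite{CK}, but that theorem rests in turn on Pr\'ekopa's inequality and optimal transport. We work directly with the map $S=(\nabla\phi_1)^{-1}\circ\nabla\phi_0$. Its differential has positive eigenvalues $\lambda_1,\dots,\lambda_n$, and integration by parts shows that $\sum\lambda_j$ and $\sum\lambda_j^{-1}$ both have average $n$. Since $\lambda+\lambda^{-1}\geq2$, all the eigenvalues equal $1$ (Proposition \ref{rigidity}).

This last argument has close relatives. Its symmetric form reflects the convexity of the Mabuchi functional along linear paths of symplectic potentials, which underlies Guan's uniqueness theorem for compact toric extremal metrics \cite{Guan}. The integration by parts is a weighted analogue of Donaldson's formula on a polytope \cite{Don}, and is known in probability as the Stein kernel identity of Fathi \cite{Fathi}; see also Klartag \cite{Kla}. Cifarelli \cite{Cif2} has applied Guan's method to non-compact toric manifolds, assuming growth conditions and the uniform equivalence of the two metrics. Our observation is that no such assumptions are needed if one integrates over $\R^n$ instead of $P$. The only estimate required is then that $|S|$ be integrable, and this holds because $S$ carries $e^{-\phi_0}d\xi$ to $e^{-\phi_1}d\xi$.

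The results of \cite{Cif} have since been extended in several directions. Li-Zhang \cite{LZ} treated toric orbifolds, Esparza \cite{Esp} treated asymptotically conical shrinkers, and Conlon-Deruelle \cite{CD} proved the uniqueness of the soliton vector field in general. Esparza-Zhang \cite{EZ} have now proved uniqueness for all non-compact shrinkers, by developing pluripotential theory on the Fano fibrations of Sun-Zhang \cite{SZ}. Their theorem contains both statements above, so the contribution of this paper is the proof alone.

Section 2 reduces the problem to one about convex functions on $\R^n$, which is solved in Section 3. The theorems are proved in Section 4, and Section 5 contains some closing remarks.

\section{Shrinkers on toric manifolds}

\subsection{The soliton potential}

\begin{proposition}[{Cao-Zhou \cite[Theorems 1.1 and 1.2]{CZ}}]\label{caozhou}
The potential $f:M\to\R$ of a shrinker is proper, and $\int_Me^{-f}\omega^n<\infty$.
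\end{proposition}

Indeed, the cited theorems say that on a non-compact shrinker $f$ grows quadratically in the distance from a fixed point, while the volume of geodesic balls grows at most polynomially. On a compact manifold there is nothing to prove.

For the rest of this section, $M$ carries an action as in Theorem \ref{thmA}. We first reduce to the case where $f$ is invariant as well as $g$.

\begin{lemma}\label{average}
Let $(g,X)$ be a shrinker with $T^n$-invariant metric, and let $\bar f$ be the average of $f$ over $T^n$. Then $(g,\bar X)$, where $\bar X=\nabla_g\bar f$, is a shrinker, and $(g,X)$ is its pullback by a biholomorphism.
\end{lemma}

\begin{proof}
The tensor $\nabla_g^2f=g-\Ric_g$ is invariant, so $\nabla_g^2\bar f=\nabla_g^2f$ and $W=X-\bar X$ is parallel. Hence $W$ is a complete holomorphic Killing field with $\Ric_g(W)=0$, and $(g,\bar X)$ is a shrinker. Moreover $[W,\bar X]=\nabla_W\bar X=W-\Ric_g(W)=W$. The flow $\sigma_t$ of $W$ therefore satisfies $\sigma_t^*g=g$ and $\sigma_t^*\bar X=\bar X+tW$. Take $t=1$.
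\end{proof}

We call a shrinker \emph{invariant} if both $g$ and $f$ are $T^n$-invariant.

\subsection{The dense orbit}

To a shrinker we attach the volume form $\Omega=e^{-f}\omega^n$. In any holomorphic chart, write $\Omega$ as $e^{-\psi}$ times the Euclidean volume form. Then $\psi=f-\log\det(g_{j\bar k})$ up to a constant, so \eqref{soliton} says precisely that
\begin{equation}\label{local}
\omega=i\p\bp\psi .
\end{equation}
The conclusion of the next lemma is often included in the definition of a toric manifold, in which case the lemma can be skipped.

\begin{lemma}\label{orbit}
If $M$ admits an invariant shrinker, then there is a point $p\in M$ such that $z\mapsto z\cdot p$ is a biholomorphism from $\Cstarn$ onto a dense open set $U\subset M$.
\end{lemma}

\begin{proof}
For $v\in\R^n$, let $Y_v$ generate the action of $e^{tv}\in\Cstarn$, so that $JY_v$ generates that of $e^{itv}\in T^n$. Set $Z_v=\frac12(Y_v-iJY_v)$ and define $h_v$ by $\mathcal L_{Z_v}\Omega=-h_v\Omega$. Since $\Omega$ is $T^n$-invariant, $h_v$ is real and $T^n$-invariant. In a chart, $h_v=Z_v^j\p_j\psi-\p_jZ_v^j$, so $\p_{\bar k}h_v=g_{j\bar k}Z_v^j$ by \eqref{local}. That is, $Y_v=\nabla_gh_v$.

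An effective action of a compact torus on a connected manifold has a point $p$ with trivial stabilizer, by the principal orbit theorem. Suppose that $e^v\tau\cdot p=p$, with $v\in\R^n$ and $\tau\in T^n$. Then $h_v(e^v\cdot p)=h_v(p)$. A function increases strictly along its non-constant gradient lines, so $Y_v(p)=0$. Thus $e^{itv}$ fixes $p$ for all $t$, which gives $v=0$ and then $\tau=1$. The orbit map is therefore injective, and hence a biholomorphism onto an open set $U$.

The union of all open orbits is the set where $Z_{e_1}\wedge\dots\wedge Z_{e_n}\neq0$. As the complement of a proper analytic subset, this set is dense and connected. It is therefore a single orbit, namely $U$.
\end{proof}

We fix $p$ and use the coordinates $w=\xi+i\theta$ on $U$ given by $w\mapsto e^w\cdot p$. Invariant functions on $U$ are then functions of $\xi\in\R^n$. From now on $\nabla$, $D^2$ and $\Div$ denote the Euclidean gradient, Hessian and divergence.

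\subsection{Reduction to a real equation}

\begin{definition}
A \emph{normalized potential} is a smooth function $\phi:\R^n\to\R$ such that $D^2\phi>0$ everywhere and $m_\phi=e^{-\phi}d\xi$ is a probability measure.
\end{definition}

The gradient of such a function is an injective local diffeomorphism, and so maps $\R^n$ diffeomorphically onto an open set $P_\phi\subset\R^n$.

Given an invariant shrinker, we \emph{define} $\phi$ by
\begin{equation}\label{defphi}
\Omega|_U=e^{-\phi(\xi)}\,d\xi\,d\theta .
\end{equation}
By Proposition \ref{caozhou} we can add a constant to $f$ so that $\int_{\R^n}e^{-\phi}d\xi=1$, and we always do so. The following computation is standard; compare \cite{WZ} and \cite[Section 2.3]{Cif}.

\begin{lemma}\label{reduction}
The function $\phi$ is a normalized potential, and $\omega=i\p\bp\phi$ on $U$. There is an affine function $\ell(x)=\langle b,x\rangle+c$ such that, on $U$,
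\begin{equation}\label{field}
X=2b^j\frac{\p}{\p\xi^j},\qquad f=\langle b,\nabla\phi\rangle+\mathrm{const},
\end{equation}
and such that $\nabla\phi$ pushes $m_\phi$ forward to the measure $e^{-\ell}dx$ on $P_\phi$.
\end{lemma}

\begin{proof}
Equation \eqref{local} in the coordinates $w$ gives $\omega=i\p\bp\phi$. Hence $g=\frac12\phi_{jk}(d\xi^jd\xi^k+d\theta^jd\theta^k)$, and in particular $D^2\phi>0$. Set $b=(D^2\phi)^{-1}\nabla f$, so that $X=2b^j\p/\p\xi^j$. The coefficients of $X^{1,0}=2b^j\p/\p w^j$ are both real and holomorphic, so $b$ is constant. Integrating $\nabla f=(D^2\phi)b$ gives \eqref{field}. Finally, $\omega^n$ is a constant multiple of $\det(D^2\phi)\,d\xi\,d\theta$, so for a suitable $c$ equation \eqref{defphi} becomes
\[
e^{-\ell(\nabla\phi)}\det D^2\phi=e^{-\phi}.
\]
The last assertion follows by the change of variables $x=\nabla\phi(\xi)$.
\end{proof}

\section{Convex functions and their gradients}

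\subsection{The moment image}

\begin{lemma}\label{image}
Let $\phi_0,\phi_1$ be normalized potentials. Suppose that $\phi_1-\phi_0$ is bounded on every subset of $\R^n$ on which $\nabla\phi_0$ is bounded. Then $P_{\phi_1}\subset P_{\phi_0}$.
\end{lemma}

\begin{proof}
Fix $x\in P_{\phi_1}$ and set $F_s(\xi)=\phi_s(\xi)-\langle x,\xi\rangle$ for $s=0,1$. The function $F_1$ is strictly convex and has a critical point, so it tends to $+\infty$ at infinity. We must find a critical point of $F_0$.

For $\varepsilon>0$, let $\xi_\varepsilon$ minimize $F_0(\xi)+\frac\varepsilon2|\xi|^2$. A minimizer exists because $F_0$ lies above an affine function, and it satisfies
\[
F_0(\xi_\varepsilon)\leq F_0(0),\qquad \nabla F_0(\xi_\varepsilon)=-\varepsilon\xi_\varepsilon .
\]
By convexity $\langle\nabla F_0(\xi_\varepsilon)-\nabla F_0(0),\xi_\varepsilon\rangle\geq0$, and so $\varepsilon|\xi_\varepsilon|\leq|\nabla F_0(0)|$. Thus $\nabla\phi_0(\xi_\varepsilon)=x-\varepsilon\xi_\varepsilon$ is bounded independently of $\varepsilon$. By hypothesis,
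\[
F_1(\xi_\varepsilon)\leq F_0(0)+(\phi_1-\phi_0)(\xi_\varepsilon)
\]
is then bounded above, so the points $\xi_\varepsilon$ stay in a bounded set. Any limit point as $\varepsilon\to0$ is a critical point of $F_0$.
\end{proof}

\subsection{Integration by parts}

The second part of the next lemma is well known; compare \cite[Section 2]{CK}.

\begin{lemma}\label{parts}
Let $\phi$ be a normalized potential and let $m=m_\phi$.
\begin{enumerate}
\item[(i)] Let $V:\R^n\to\R^n$ be smooth with $\int|V|\,dm<\infty$, and suppose that $\Div V$ and $\langle V,\nabla\phi\rangle$ are bounded below. Then, as elements of $(-\infty,+\infty]$,
\[
\int\Div V\,dm=\int\langle V,\nabla\phi\rangle\,dm .
\]
\item[(ii)] The functions $|\xi|$ and $|\nabla\phi|$ are $m$-integrable, $\langle\xi,\nabla\phi\rangle$ is bounded below, and
\[
\int\langle\xi,\nabla\phi\rangle\,dm=n,\qquad\int\nabla\phi\,dm=0 .
\]
\end{enumerate}
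\end{lemma}

\begin{proof}
(i) Let $\chi$ be a smooth, compactly supported, radially non-increasing function equal to $1$ near the origin, and set $\chi_R(\xi)=\chi(\xi/R)$. Since $\Div(\chi_Re^{-\phi}V)$ has Lebesgue integral zero,
\[
\left|\int\chi_R\Div V\,dm-\int\chi_R\langle V,\nabla\phi\rangle\,dm\right|
=\left|\int\langle V,\nabla\chi_R\rangle\,dm\right|
\leq\frac{\sup|\nabla\chi|}{R}\int|V|\,dm .
\]
Let $R\to\infty$, so that $\chi_R$ increases to $1$. Monotone convergence applies to both terms on the left, because $m$ is finite and $\Div V$ and $\langle V,\nabla\phi\rangle$ are bounded below.

(ii) The convex set $\{\phi\leq\phi(0)+1\}$ has non-empty interior and finite volume, so it lies in some ball $\{|\xi|<r\}$. By convexity, $\phi(\xi)\geq\phi(0)+|\xi|/r$ for $|\xi|\geq r$. Hence $\phi$ is bounded below and $\int|\xi|\,dm<\infty$. For any $a\in\R^n$, convexity also gives
\[
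\langle\xi-a,\nabla\phi(\xi)\rangle\geq\phi(\xi)-\phi(a)\geq\inf\phi-\phi(a).
\]
We can therefore apply (i) to $V=\xi-a$, and we find that $\langle\xi-a,\nabla\phi\rangle$ is integrable with integral $n$. Subtracting this from the case $a=0$ shows that $\langle a,\nabla\phi\rangle$ is integrable with integral $0$.
\end{proof}

\subsection{Uniqueness for the real Monge-Amp\`ere equation}

\begin{proposition}\label{rigidity}
Let $\phi_0,\phi_1$ be normalized potentials with $P_{\phi_0}=P_{\phi_1}=P$. Suppose that, for $s=0,1$, the map $\nabla\phi_s$ pushes $m_s=m_{\phi_s}$ forward to $e^{-\ell_s}dx$ on $P$, where $\ell_s$ is affine. Then $\ell_0=\ell_1$, and there is an $a\in\R^n$ such that $\phi_0(\xi)=\phi_1(\xi+a)$ for all $\xi$.
\end{proposition}

\begin{proof}
By Lemma \ref{parts}(ii), each measure $e^{-\ell_s}dx$ on $P$ has mass $1$, finite first moments, and barycenter $0$. The affine function $\ell_0-\ell_1$ thus has the same integral against both, that is,
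\[
\int_P(\ell_0-\ell_1)\left(e^{-\ell_1}-e^{-\ell_0}\right)dx=0 .
\]
The integrand is positive wherever $\ell_0\neq\ell_1$, so $\ell_0=\ell_1$.

It follows that the diffeomorphism $S=(\nabla\phi_1)^{-1}\circ\nabla\phi_0$ of $\R^n$ pushes $m_0$ forward to $m_1$. Its differential
\[
DS(\xi)=D^2\phi_1(S(\xi))^{-1}\,D^2\phi_0(\xi)
\]
is a product of two positive definite symmetric matrices, and is therefore diagonalizable with positive eigenvalues $\lambda_1(\xi),\dots,\lambda_n(\xi)$.

We now regard $S$ as a vector field and apply Lemma \ref{parts}(i) with $\phi=\phi_0$ and $V=S$. To check the hypotheses, note that $\Div S=\sum_j\lambda_j>0$. By Lemma \ref{parts}(ii) for $\phi_1$, the function $\langle S,\nabla\phi_0\rangle=\langle S,\nabla\phi_1\circ S\rangle$ is bounded below, and $\int|S|\,dm_0=\int|\eta|\,dm_1(\eta)<\infty$. We obtain
\begin{equation}\label{trace}
\int\tr DS\,dm_0=\int\langle S,\nabla\phi_1\circ S\rangle\,dm_0=\int\langle\eta,\nabla\phi_1(\eta)\rangle\,dm_1(\eta)=n .
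\end{equation}
Exchanging $\phi_0$ and $\phi_1$ replaces $S$ by $S^{-1}$, and so
\begin{equation}\label{trace2}
\int\tr\left((DS)^{-1}\right)dm_0=\int\tr D(S^{-1})\,dm_1=n .
\end{equation}
Adding \eqref{trace} and \eqref{trace2} gives
\[
\int\sum_{j=1}^n\left(\lambda_j+\lambda_j^{-1}-2\right)dm_0=0 .
\]
The integrand is continuous and non-negative, so it vanishes, and every $\lambda_j$ is identically $1$. Since $DS$ is diagonalizable, it is the identity. Thus $S(\xi)=\xi+a$ for some $a\in\R^n$, which means that $\nabla\phi_0(\xi)=\nabla\phi_1(\xi+a)$. Hence $\phi_0(\xi)-\phi_1(\xi+a)$ is constant, and the constant is zero because $m_0$ and $m_1$ have the same mass.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thmA}}

By Lemma \ref{average}, we may assume that both shrinkers are invariant. For $s=0,1$, let $f_s$, $\Omega_s$, $\phi_s$ and $\ell_s$ be the data attached to $(g_s,X_s)$ in Section 2, using the same point $p$ for both. By \eqref{defphi}, the difference $\phi_1-\phi_0$ is the restriction to $U$ of $\log(\Omega_0/\Omega_1)$, which is a smooth function on all of $M$.

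Suppose that $\nabla\phi_0$ is bounded on a set $E\subset\R^n$. By \eqref{field}, $f_0$ is bounded on $\{e^\xi\cdot p:\xi\in E\}$. Since $f_0$ is proper, this set is relatively compact in $M$, and so $\phi_1-\phi_0$ is bounded on $E$. Lemma \ref{image} now gives $P_{\phi_1}\subset P_{\phi_0}$, and by symmetry the two sets are equal.

By Lemma \ref{reduction} and Proposition \ref{rigidity}, we have $\ell_0=\ell_1$ and $\phi_0(\xi)=\phi_1(\xi+a)$ for some $a\in\R^n$. Let $\alpha:M\to M$ be the action of $e^a\in\Cstarn$, which on $U$ is the translation $w\mapsto w+a$. On $U$ we then have $\alpha^*\omega_1=i\p\bp(\phi_1\circ\alpha)=\omega_0$, and $\alpha^*X_1=X_1=X_0$ by \eqref{field}. As $U$ is dense, these identities hold on $M$. \qed

\subsection{Proof of Theorem \ref{thmB}}

We follow \cite[Lemma 4.1]{Cif}, which rests on the following result.

\begin{theorem}[{Conlon-Deruelle-Sun \cite[Section 5.1]{CDS}}]\label{matsushima}
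Let $(g,X)$ be a shrinker with bounded Ricci curvature. The real holomorphic vector fields commuting with $X$ form the Lie algebra of a finite-dimensional connected Lie group $\Aut_0^X$ of biholomorphisms of $M$. The identity component $G_0^X$ of the group of holomorphic isometries commuting with the flow of $X$ is a maximal compact subgroup of $\Aut_0^X$.
\end{theorem}

Let $(g,X)$ be a shrinker as in Theorem \ref{thmB}. The bracket of real holomorphic vector fields is $J$-bilinear, so $\t+J\t$ is abelian. It contains $X$, and hence lies in the Lie algebra of $\Aut_0^X$. Its elements are therefore complete, and their flows extend the $T^n$-action to a holomorphic action of $\Cstarn$. This extension depends only on $J$ and the $T^n$-action.

By Iwasawa's theorem \cite{Iwa}, a compact subgroup of a connected Lie group can be conjugated into any given maximal compact subgroup. Choose $\beta\in\Aut_0^X$ with $\beta T^n\beta^{-1}\subset G_0^X$. Then $(\beta^*g,\beta^*X)$ is a shrinker with $T^n$-invariant metric. We do this for each of the two given shrinkers and apply Theorem \ref{thmA}. \qed

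\section{Discussion}

\begin{enumerate}
\item For invariant shrinkers, completeness enters only through Proposition \ref{caozhou}. The proof therefore applies to any two solutions of \eqref{soliton} for which $g$ and $f$ are $T^n$-invariant, $\nabla_gf$ is holomorphic, $f$ is proper, and $e^{-f}$ is integrable. It shows that their vector fields are equal and that their metrics differ by an element of $(\R_{>0})^n\subset\Cstarn$.

\item The longer route of \cite{Cif} yields more than uniqueness. It shows that $M$ is quasiprojective and that the moment image is the anticanonical polyhedron. We neither use nor reprove these facts.

\item The map $S$ exists because, for a torus of full dimension, the moment map separates the $T^n$-orbits in $U$. Is there a substitute for $S$, and for the identity \eqref{trace}, when the symmetry group is smaller? This might lead to elementary proofs of further cases of the theorem of Esparza-Zhang \cite{EZ}.
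\end{enumerate}

\end{document}
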